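# The multivariate boundary crossing problem for arbitrary target sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the probability that a random walk in $\mathbb R^d$ ever enters a target made of arbitrary, possibly time-dependent, Borel sets in the large deviation zone. Uniformly over all such targets, this probability has the order of the mean number of visits. It is given, with relative error $O(e^{-cm})$, by a formula that looks only $m$ steps ahead of each visit. Nothing is assumed about the geometry, and the target may lie outside the Cramér range. The only hypothesis concerns the tail of the jump distribution, and for lattice walks it is necessary and sufficient. In the Cramér range we make the formula explicit. For inflated subanalytic sets $sG$ we deduce asymptotics of the form $As^{\gamma}(\ln s)^qe^{-sD(G)}$ and identify $\gamma$ and $q$.

## 1 Introduction

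Suppose that $d$ insurance companies face dependent claims. In the Sparre Andersen model, their accumulated net losses at the claim epochs form a random walk $S_n=\xi_1+\dots+\xi_n$ in $\mathbb R^d$. Simultaneous ruin occurs when this walk enters a translated orthant. Other notions of ruin (of any $k$ companies, before a deadline, or with changing thresholds) lead to targets that move and are neither convex nor smooth. In each case one is given Borel sets $B=(B_n)_{n\ge1}$ and has to evaluate
$$\Psi(B):=\mathbb P(S_n\in B_n\text{ for some }n\ge1).$$

For inflated sets $B_n=sG$, the logarithmic asymptotics $\ln\Psi(sG)\sim-sD(G)$, where $D$ is the second rate function, are due to Collamore [13] and to Borovkov and Mogulskii [8]. Exact asymptotics have been found one geometry at a time. If $\partial G$ is smooth at the most probable hitting point, the factor in front of $e^{-sD(G)}$ is a constant [9]. Chan and Lai [11] treated smooth nonlinear boundaries whose most probable points form a non-degenerate manifold. Pan and Borovkov [18], extending a bivariate result from [4], obtained the factor $s^{-(d-1)/2}$ for an orthant whose most probable point is its vertex. See [10] for Lévy processes and [15] for Brownian motion. Remarks 2, 5 and 6 in [18] raise the question of other targets. All these exact results are confined to the Cramér range.

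In this paper we drop the geometric assumptions altogether. Let
$$U(B):=\sum_{n\ge1}\mathbb P(S_n\in B_n)$$
be the mean number of visits, so that $\Psi\le U$. Theorem 1 states that
$$\Psi(B)\ge c\,U(B)$$
with one constant $c>0$ for *all* targets satisfying $\operatorname{dist}(n\mathbb E\xi_1,B_n)\ge\delta n$. It also expresses $\Psi(B)$, to any prescribed relative accuracy, through the laws of the individual sums $S_n$ and the behaviour of the walk over a bounded number of steps. The hypothesis is that a very large sum cannot leave the empirical distribution of its summands undisturbed. For lattice walks this hypothesis cannot be weakened.

Theorem 2 gives an explicit integral formula for general sets in the Cramér range. Theorem 3 determines the form of the asymptotics for sets defined by finitely many analytic inequalities. It includes the main theorem of [18].

The arguments in [9, 18] approximate the target by a half-space, which is impossible in general. Our proof of Theorem 1 uses neither half-spaces nor a change of measure. Consider a visit made long after the first one. By the Markov property, the jumps just before it should look like a typical sample. On the other hand, the jumps are exchangeable given their sum, so the recent ones resemble the whole collection. A collection that looks typical can produce a large deviation only through a small proportion of very big jumps, and our hypothesis rules that out. Late visits are therefore rare.

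The results are stated in Section 2 and proved in Section 3. Section 4 contains examples, one of them outside the Cramér range.

## 2 Some Preliminaries and the Main Results

Throughout, $\xi,\xi_1,\xi_2,\dots$ are i.i.d. vectors in $\mathbb R^d$, $d\ge1$, with distribution $F$ and finite mean $\mu$. A *target* is a sequence $B=(B_n)_{n\ge1}$ of Borel sets; a single set is regarded as a constant sequence. A *visit* is a time $n$ with $S_n\in B_n$, and $\eta$ is the first visit. For $\delta>0$, we call the target *$\delta$-remote* if
$$B_n\subset\Omega_n:=\{x:|x-n\mu|\ge\delta n\},\qquad n\ge1.$$
When $\mu\ne0$, any fixed set avoiding a circular cone around the ray $\{t\mu:t\geq 0\}$ is $\delta$-remote for some $\delta$.

For $m\ge0$, put
$$e_m(n,x):=\mathbb P(x+S_j\notin B_{n+j},\ 1\le j\le m),$$
$$\Psi_m(B):=\sum_{n\ge1}\mathbb E\big(e_m(n,S_n);\,S_n\in B_n\big),\qquad T_m(B):=\sum_{j>m}\mathbb P(\eta<\infty,\ S_{\eta+j}\in B_{\eta+j}).$$
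Thus $T_m$ is the mean number of visits made more than $m$ steps after the first one. For a constant target we write $e_m(x)$.

Let $L_n$ be the empirical distribution of $\xi_1,\dots,\xi_n$. Metrize weak convergence by
$$\varrho(P,Q):=\sum_{i\ge1}2^{-i}\Big|\int f_i\,dP-\int f_i\,dQ\Big|,$$
where $(f_i)$ is a convergence-determining sequence of continuous functions with values in $[0,1]$. Our basic condition is the following.

**[C₁]** *There is an $\varepsilon>0$ such that, for infinitely many $N$ and some $K_N<\infty$,*
$$\mathbb E\big(\varrho(L_N,F)\mid S_N\big)\ge\varepsilon\quad\text{a.s. on }\{|S_N|>K_N\}.$$

It excludes the behaviour familiar from subexponential laws, where one summand produces the large sum and the others remain typical [3].

**Theorem 1.** *(i) Let* [C₁] *hold and let $\delta>0$. There are $c,C\in(0,\infty)$, depending only on $F$ and $\delta$, such that for every $\delta$-remote target $B$ and every $m\ge0$ one has $T_m(B)\le Ce^{-cm}\Psi(B)$ and*
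$$c\,U(B)\le\Psi(B)\le U(B),\qquad \Psi(B)\le\Psi_m(B)\le(1+Ce^{-cm})\Psi(B).\tag{1}$$

*(ii) If $F$ is concentrated on $\mathbb Z^d$ and* [C₁] *fails, then, for every $\delta>0$, the infimum of $\Psi(B)/U(B)$ over $\delta$-remote targets is zero.*

We say that $F$ *has a density* $p$ if it is either absolutely continuous or an aperiodic law on $\mathbb Z^d$ (the differences of its atoms generate $\mathbb Z^d$). In the second case, densities and integrals refer to counting measure. We write $p_n$ for the density of $S_n$, and $\rho_r$ for the uniform distribution on the ball of radius $r$ about the origin.

**Proposition 1.** *Condition* [C₁] *holds in each of the following cases:*

*(a) $F$ has bounded support;*

*(b) $F$ has a log-concave Lebesgue density;*

*(c) $F$ has a bounded density $p$, and for every $\varepsilon>0$ there is an $r$ such that $p(y)\le\varepsilon\,(p*\rho_r)(y)$ for all large enough $|y|$.*

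**Remark 1.** For $m=\infty$, the identity $\Psi_\infty=\Psi$ is the classical last-exit decomposition [20]. It involves the whole target and by itself gives no lower bound. The Martin capacity [5] determines $\Psi$ within a factor of two, but is the value of a variational problem. Theorem 1 shows that the first moment suffices. It is a form of Aldous's clumping heuristic [1] that is uniform in the target: the visits come in a single clump whose length has an exponential tail.

**Remark 2.** No moment condition can replace [C₁]. Let $\xi\ge0$ take the values $j!$ with probabilities proportional to $e^{-(j!)^2}$. Take $B_n=(j!/2,\infty)$ for $n\le N$, and $B_n=\varnothing$ afterwards. Since $\mathbb P(S_n>j!/2)\sim n\mathbb P(\xi\ge j!)$, we get $U/\Psi\to(N+1)/2$ as $j\to\infty$. We do not know whether [C₁] is necessary for non-lattice laws.

We now turn to the Cramér range, where [C₁] is not needed. Let
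$$\psi(\lambda):=\mathbb Ee^{\langle\lambda,\xi\rangle},\qquad\Theta:=\operatorname{int}\{\psi<\infty\},\qquad F_\lambda(dy):=e^{\langle\lambda,y\rangle}F(dy)/\psi(\lambda).$$
We assume one of the following two conditions.

**[C₂]** *$F$ has a density $p$, and $e^{\langle\lambda,y\rangle}p(y)$ is bounded for each $\lambda\in\Theta$.*

**[C₃]** *$F$ is non-lattice: $|\mathbb Ee^{i\langle\theta,\xi\rangle}|<1$ for all $\theta\ne0$.*

The second rate function is
$$D(x):=\sup\{\langle\lambda,x\rangle:\psi(\lambda)\le1\},\qquad D(G):=\inf_{x\in G}D(x).$$
Call $x$ *regular* if $x=t\alpha$, where $t>0$ and $\alpha$ is the mean of $F_\lambda$ for some $\lambda\in\Theta\setminus\{0\}$ with $\psi(\lambda)=1$. By strict convexity and the inverse function theorem, the regular points form an open cone on which $t$ and $\lambda$ are analytic functions of $x$. On that cone,
$$D(x)=\langle\lambda,x\rangle>0,\qquad\nabla D(x)=\lambda,\qquad\langle\lambda,\mu\rangle<0.\tag{2}$$
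With $\Sigma$ the covariance matrix of $F_\lambda$, put
$$g(x):=h(x)e^{-D(x)},\qquad h(x):=(2\pi t)^{-(d-1)/2}\big(\det\Sigma\cdot\langle\alpha,\Sigma^{-1}\alpha\rangle\big)^{-1/2}.$$
Let $\partial_\Delta B$ denote the closed $\Delta$-neighbourhood of $\partial B$.

**Theorem 2.** *Let $\Gamma$ be a closed cone whose non-zero points are regular. Let $B=B(s)\subset\Gamma$ be Borel sets of positive measure with $\operatorname{dist}(0,B)\to\infty$ as $s\to\infty$. Assume either* [C₂]*, or* [C₃] *together with*
$$\lim_{\Delta\to0}\limsup_{s\to\infty}\frac{\int_{\partial_\Delta B}g\,dx}{\int_Bg\,dx}=0.\tag{3}$$
*Then there are $c,C\in(0,\infty)$, depending only on $F$ and $\Gamma$, such that $\Psi(B)\ge c\int_Bg\,dx$ for large $s$ and, for every $m\geq 0$,*
$$1-o(1)\le\frac1{\Psi(B)}\int_Bg(x)e_m(x)\,dx\le1+Ce^{-cm}+o(1).\tag{4}$$

Finally, consider inflated sets. Denote by $G^*$ the set of minimizers of $D$ on $G$, that is, the set of most probable hitting points.

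**[C₄]** *The set $G\subset\mathbb R^d\setminus\{0\}$ is non-empty and is the closure of its interior. One has $D>0$ at all non-zero points of the closed cone generated by $G$. The points of $G^*$ are regular, and $G$ is subanalytic in a neighbourhood of $G^*$.*

The last requirement holds, for instance, for finite unions and intersections of sets given by analytic inequalities.

**Theorem 3.** *Let* [C₄] *hold. Assume either* [C₂] *with a Lebesgue density, or* [C₃] *and that $G$ is a Lipschitz domain near $G^*$. Then there are $v_0>0$, a rational $\kappa\ge1$ and an integer $q\ge0$ such that*
$$\operatorname{vol}\{x\in G:D(x)\le D(G)+\epsilon\}\sim v_0\,\epsilon^\kappa|\ln\epsilon|^q,\qquad\epsilon\downarrow0.\tag{5}$$
*Moreover, for a constant $A\in(0,\infty)$,*
$$\Psi(sG)=A\,s^{(d+1)/2-\kappa}(\ln s)^q\,e^{-sD(G)}(1+o(1)),\qquad s\to\infty.\tag{6}$$

**Remark 3.** A vertex has $\kappa=d$, which gives the factor found in [18]. A smooth boundary with non-degenerate contact has $\kappa=(d+1)/2$, as in [9]. Example 3 shows that, for $d\ge2$, every rational $\kappa\ge1$ occurs, and that the logarithm can be present. The constant $A$ is described in (15).

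## 3 Proofs

We use $c,C$ for positive constants whose values may change, and omit the argument $B$ where possible. For a truncation level $K$, put
$$f(y):=(y,|y|)\mathbf 1\{|y|\le K\},\qquad \bar f_n:=\frac1n\sum_{i\le n}f(\xi_i),$$
$$Y_n:=\sum_{i\le n}|\xi_i|\mathbf 1\{|\xi_i|>K\},\qquad Z_n:=n+\sum_{i\le n}|\xi_i|.$$

Two elementary facts will be used repeatedly. First,
$$U\le(m+1)\Psi+T_m,\qquad\text{and}\qquad\Psi\le\Psi_m\le\Psi+T_m\quad\text{if }U<\infty.\tag{7}$$
Indeed, $\Psi_m$ is the mean number of visits followed by $m$ non-visits. The last visit is of this kind. For any other visit of this kind, the next visit is counted in $T_m$.

Second, the jumps are exchangeable under $\mathbb P(\cdot\mid S_n\in V)$. Given $L_n$, any $k$ of them form a sample without replacement. By the variance bound for such samples, their empirical distribution $L'$ satisfies
$$\mathbb E\big(\varrho(L',L_n)\mid L_n\big)\le\frac1{2\sqrt k}.\tag{8}$$
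Likewise, $\mathbb E\varrho(L_k,F)\le1/(2\sqrt k)$. If $L_n\to F$ in probability under a sequence of such conditional laws, then the conditional law of $(\xi_1,\dots,\xi_k)$ converges weakly to $F^{\otimes k}$ for each $k$.

The first lemma says that a typical-looking sample needs big jumps to produce a large deviation.

**Lemma 1.** *Let $\mathbb E(|\xi|;|\xi|>K)\le\delta/4$. If $S_n\in\Omega_n$ and $|\bar f_n-\mathbb Ef(\xi)|\le\delta/4$, then*
$$Y_n\ge\delta n/2\quad\text{and}\quad Z_n\le MY_n,\qquad M:=1+2(1+\mathbb E|\xi|+\delta/4)/\delta.$$

*Proof.* We have $\delta n\le|S_n-n\mu|\le\delta n/4+Y_n+\delta n/4$, and $Z_n\le n(1+\mathbb E|\xi|+\delta/4)+Y_n$. ∎

Note that $M$ does not depend on $K$. The next lemma is the key step. It extends [C₁], which concerns a fixed number of jumps with a very large sum, to the whole large deviation zone.

**Lemma 2.** *Under* [C₁]*, there are $\varepsilon_1>0$ and $n_1$ such that, for $n\ge n_1$,*
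$$\mathbb E\big(\varrho(L_n,F)\mid S_n\big)\ge\varepsilon_1\quad\text{a.s. on }\{S_n\in\Omega_n\}.$$

*Proof.* Take $\varepsilon$ from [C₁], and fix an $N\ge2$ as in that condition with $N>(8M/\varepsilon)^2$. Choose $K>2K_N$ as in Lemma 1 and such that
$$\mathbb P(|\xi|=K)=0,\qquad\mathbb P(|\xi_2|+\dots+|\xi_N|<K/2)>1/2.$$

Suppose the lemma is false. Then, along a sequence $n\to\infty$, there are sets $V_n\subset\Omega_n$ of positive probability such that $\mathbb E_Q\varrho(L_n,F)\to0$ under $Q:=\mathbb P(\cdot\mid S_n\in V_n)$. The function $f$ is bounded and $F$-a.e. continuous, so Lemma 1 gives $Q(Y_n/Z_n\ge1/M)\to1$.

Introduce the weight
$$W:=\frac{|S_N|\,\mathbf 1\{|S_N|>K_N\}}{n+|S_N|+\sum_{N<i\le n}|\xi_i|}.$$
Both $W$ and $S_n$ are functions of $S_N$ and $\xi_{N+1},\dots,\xi_n$. Hence [C₁] yields
$$\varepsilon\,\mathbb E_QW\le\mathbb E_Q\big(W\varrho(L_N,F)\big).\tag{9}$$

We first bound the right-hand side. Since $u\mapsto u/(a+u)$ increases, $W\le\sum_{i\le N}|\xi_i|/Z_n$. Given $\xi_1$ and $L_n$, the jumps $\xi_2,\dots,\xi_N$ are sampled without replacement from the remaining $n-1$ points. So, by (8),
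$$\mathbb E_Q\big(\varrho(L_N,F)\mid\xi_1,L_n\big)\le2N^{-1/2}+n^{-1}+\varrho(L_n,F).$$
Using exchangeability and $\sum_{i\le n}|\xi_i|\le Z_n$, we obtain
$$n\,\mathbb E_Q\big(W\varrho(L_N,F)\big)\le nN\,\mathbb E_Q\Big(\frac{|\xi_1|}{Z_n}\varrho(L_N,F)\Big)\le N\big(2N^{-1/2}+o(1)\big).$$

For the left-hand side, consider the disjoint events
$$E_i:=\Big\{|\xi_i|>K,\ \sum_{j\le N,\,j\ne i}|\xi_j|<K/2\Big\},\qquad i\le N.$$
On $E_i$ one has $|S_N|\ge|\xi_i|/2>K_N$, and so $W\ge|\xi_i|/(2Z_n)$. By the portmanteau theorem there is an $\varepsilon'>0$ with the following property. For large $n$, on $\{\varrho(L_n,F)\le\varepsilon'\}$, the conditional probability of $\{|\xi_2|+\dots+|\xi_N|<K/2\}$ given $\xi_1$ and $L_n$ is at least $1/2$. Therefore
$$n\,\mathbb E_QW\ge\frac N4\,\mathbb E_Q\Big(\frac{Y_n}{Z_n};\,\varrho(L_n,F)\le\varepsilon'\Big)\ge\frac N{4M}(1-o(1)).$$

Now (9) gives $\varepsilon/(4M)\le2N^{-1/2}$, contrary to the choice of $N$. ∎

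Call a block of $k$ jumps *typical* if its empirical distribution is within $k^{-1/4}$ of $F$ and its sum $y$ satisfies $|y-k\mu|\le\delta k$. Let
$$\nu(dy):=\mathbb P\big(S_k\in dy,\ (\xi_1,\dots,\xi_k)\text{ is typical}\big).$$
Removing a typical block keeps the sum in the large deviation zone:
$$x\in\Omega_n,\quad|y-k\mu|\le\delta k\quad\Longrightarrow\quad x-y\in\Omega_{n-k}.\tag{10}$$

**Lemma 3.** *Under* [C₁]*, one can choose $k$ so that $\nu(\mathbb R^d)\ge3/4$ and*
$$\nu*F^{*(n-k)}(V)\le\tfrac1{16}F^{*n}(V)\qquad\text{for all }n\ge2k\text{ and all Borel }V\subset\Omega_n.$$

*Proof.* The mass of $\nu$ tends to one as $k\to\infty$. Let $k\ge n_1$. Let $E$ be the event that $S_n\in V$ and the last $k$ jumps form a typical block, and let $L'$ be the empirical distribution of that block. Then $\mathbb P(E)=\nu*F^{*(n-k)}(V)$.

The event $E$ is determined by $S_{n-k}$ and the last $k$ jumps, and implies $S_{n-k}\in\Omega_{n-k}$ by (10). Lemma 2 and (8) give
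$$\begin{aligned}\varepsilon_1\mathbb P(E)&\le\mathbb E\big(\varrho(L_{n-k},F);E\big)\\&\le k^{-1/4}\mathbb P(E)+\mathbb E\big(\varrho(L_{n-k},L_n)+\varrho(L_n,L');\,S_n\in V\big)\\&\le(k^{-1/4}+k^{-1/2})\,\mathbb P(S_n\in V).\end{aligned}$$
It remains to take $k$ large. ∎

*Proof of Theorem 1.* (i) Take $k$ from Lemma 3. By (10), that lemma can be iterated:
$$\nu^{*l}*F^{*(n-lk)}(B_n)\le16^{-l}\,\mathbb P(S_n\in B_n),\qquad n\ge(l+1)k.$$

Let $2k\le j<n$, and put $J:=\lfloor j/k\rfloor$ and $l:=\lceil J/2\rceil$. Then $n\geq Jk\ge(l+1)k$. Cut the last $Jk$ of the first $n$ jumps into $J$ blocks. These blocks are independent of $\{\eta=n-j\}$. By Hoeffding's inequality [16], the probability that fewer than $l$ of them are typical is at most $e^{-J/8}$.

There are at most $2^J$ ways to choose $l$ blocks. So the probability that $S_n\in B_n$ and at least $l$ blocks are typical is at most $2^J16^{-l}\mathbb P(S_n\in B_n)$. Hence
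$$\mathbb P(\eta=n-j,\,S_n\in B_n)\le e^{-J/8}\,\mathbb P(\eta=n-j)+2^{-J}\,\mathbb P(S_n\in B_n).$$
Sum over $n$ and over $j>m$, and use $\Psi\le U$. We get
$$T_m\le Ce^{-cm}U.$$
This holds for all $m$, because $T_m\le U$ covers $m<2k$.

Suppose first that only finitely many $B_n$ are non-empty, so that $U<\infty$. Choosing $m$ with $Ce^{-cm}\le1/2$ in (7) gives $U\le2(m+1)\Psi$. By monotone convergence, the same bound holds for every $\delta$-remote target. Thus $U<\infty$ and $T_m\le Ce^{-cm}\Psi$, and (1) follows from (7).

(ii) Write $p_n(x):=\mathbb P(S_n=x)$ and $p:=p_1$. If [C₁] fails, there are points $x_n$ with $|x_n|/n\to\infty$ such that $L_n\to F$ in probability given $S_n=x_n$. The conditional law of any $k$ jumps then converges to $F^{\otimes k}$, which on the lattice means that
$$p_{n-k}(x_n-z)\sim p_n(x_n)\qquad\text{whenever }p_k(z)>0.\tag{11}$$

Fix $\epsilon\in(0,1)$ and a finite set $H$ of atoms with $F(H)\ge1-\epsilon$. Let $H_k$ be the set of sums of $k$ elements of $H$, with $H_0=\{0\}$. Since $|H_k|\le(k+1)^{|H|}$ grows only polynomially, there is an $N$ with
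$$|H_N|\le\epsilon\sum_{k\le N}|H_k|.$$
Put $B_{n-k}:=x_n-H_k$ for $0\le k\le N$, and leave all other sets empty. For large $n$ this target is $\delta$-remote. By (11),
$$U\sim p_n(x_n)\sum_{k\le N}|H_k|.$$
For $z\in H_k$ with $k<N$, we have $z+H\subset H_{k+1}$. So, again by (11),
$$\begin{aligned}\mathbb P(S_{n-k}=x_n-z,\ S_{n-k-1}\notin B_{n-k-1})&\le p_{n-k}(x_n-z)-\sum_{w\in H}p(w)p_{n-k-1}(x_n-z-w)\\&\le(\epsilon+o(1))\,p_n(x_n).\end{aligned}$$
Summing these bounds and adding the visits at time $n-N$ gives $\Psi\le(2\epsilon+o(1))U$. ∎

*Proof of Proposition 1.* In case (a) the condition is vacuous for large $K_N$.

(b) If [C₁] fails, there are $y_N$ with $|y_N|/N\to\infty$ such that the law of $\xi_1$ given $S_N=y_N$ converges weakly to $F$. This law has mean $y_N/N$. Its density is proportional to $p(z)p_{N-1}(y_N-z)$ and hence is log-concave. But a tight family of log-concave laws has bounded means, by Borell's lemma [6]. This is a contradiction.

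(c) The hypothesis gives $\mathbb P(|\xi|>u+r)\le\varepsilon\mathbb P(|\xi|>u)$ for large $u$, so $F$ has finite variance. By the local limit theorem, there are $a>0$ and $M'<\infty$ such that, for all large $k$:

- the event $E:=\{|S_k-k\mu|<\sqrt k\}$ has probability at least $a$;
- $\sup p_k\le M'\inf p_k$ on the ball $\{|y-k\mu|\le2\sqrt k\}$.

Put $\varepsilon:=a/(8M')$. Take the corresponding $r$, and a $K\ge2r$ such that $p\le\varepsilon\,p*\rho_r$ on $\{|y|>K\}$. Fix a large $k\ge r^2$. The measure $\nu':=\mathbb P(S_k\in\cdot\,,E)$ then satisfies $\nu'*\rho_r\le M'F^{*k}$.

Let $N>k$, and define $Y,Z$ like $Y_n,Z_n$ but from the jumps $\xi_{k+1},\dots,\xi_N$. If $K_N$ is large enough and $V\subset\{|y|>K_N\}$, then $Y\ge Z/2$ on $E\cap\{S_N\in V\}$. Thus
$$\mathbb P(E,\,S_N\in V)\le2\sum_{k<i\le N}\mathbb E\Big(\frac{|\xi_i|\mathbf 1\{|\xi_i|>K\}}Z;\,E,\,S_N\in V\Big).$$
In the $i$th term, bound the density of $\xi_i$ by $\varepsilon\,p*\rho_r$. This produces a factor $\varepsilon$ and replaces $\xi_i$ by $\xi_i+\zeta$, where $\zeta\sim\rho_r$ is independent of the walk. If $|\xi_i+\zeta|>K$, then $|\xi_i+\zeta|\le2|\xi_i|$, so the new fraction is at most $2|\xi_i|/Z$. As $\sum|\xi_i|/Z\le1$,
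$$\mathbb P(E,\,S_N\in V)\le4\varepsilon\,\nu'*\rho_r*F^{*(N-k)}(V)\le\frac a2\,\mathbb P(S_N\in V).$$
If [C₁] failed, there would be such sets $V_N$ with $L_N\to F$ in probability given $S_N\in V_N$. The portmanteau theorem would then give $\liminf\mathbb P(E\mid S_N\in V_N)\ge a$, a contradiction. ∎

Without [C₁], we bound the contribution of big jumps separately.

**Lemma 4.** *For any $F$ with finite mean, and $K$ as in Lemma 1, there are $c,C$ such that every $\delta$-remote target satisfies*
$$T_m\le Ce^{-cm}U+R,\qquad R:=\sum_{n\ge1}\mathbb P(S_n\in B_n,\ Y_n\ge\delta n/2).$$

*Proof.* Let $\bar f'$ be the average of $f$ over the last $j$ of the first $n$ jumps. If $S_n\in B_n$ and $Y_n<\delta n/2$, then $|\bar f_n-\mathbb Ef(\xi)|>\delta/4$ by Lemma 1. Hence $\mathbb P(\eta=n-j,\,S_n\in B_n,\,Y_n<\delta n/2)$ is at most
$$\mathbb P(\eta=n-j)\,\mathbb P\big(|\bar f'-\mathbb Ef(\xi)|>\delta/8\big)+\mathbb P\big(S_n\in B_n,\ |\bar f'-\bar f_n|>\delta/8\big).$$
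Apply Hoeffding's inequality coordinatewise, for independent summands in the first term and for sampling without replacement in the second [16]. This gives the bound $Ce^{-cj}\big(\mathbb P(\eta=n-j)+\mathbb P(S_n\in B_n)\big)$. Now sum over $n$ and $j>m$. ∎

Let $\Gamma$ be as in Theorem 2. By (2) and compactness, $|x-n\mu|\ge n|\langle\lambda,\mu\rangle|/|\lambda|\ge\delta n$ on $\Gamma$ for some $\delta>0$. So $\Gamma$ is $\delta$-remote. Introduce the measures
$$\mathcal U:=\sum_{n\ge1}F^{*n},\qquad\mathcal R:=\sum_{n\ge1}\mathbb P(S_n\in\cdot\,,\,Y_n\ge\delta n/2).$$
The asymptotics of $\mathcal U$ below are of a classical kind [17, 8]. We include the derivation because it also bounds $\mathcal R$.

**Lemma 5.** *Let $K$ be large enough, and let $|x|\to\infty$ in $\Gamma$. Under* [C₂]*, the densities of $\mathcal U$ and $\mathcal R$ at $x$ are $(1+o(1))g(x)$ and $o(g(x))$, respectively. Under* [C₃]*, for every fixed cube $Q$,*
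$$\mathcal U(x+Q)\sim\int_{x+Q}g\,dy,\qquad\mathcal R(x+Q)=o(g(x)).$$

*Proof.* Let $\pi_n(\lambda,x)$ denote the density of $F_\lambda^{*n}$ at $x$ under [C₂], and $F_\lambda^{*n}(x+Q)/\operatorname{vol}Q$ under [C₃]. We use the local and integro-local limit theorems in their uniform form ([21], [7, Chapter 2]):
$$n^{d/2}\pi_n(\lambda,x)-\varphi_\Sigma\big((x-n\alpha)/\sqrt n\big)\to0\tag{12}$$
uniformly in $x$ and in $\lambda$ from a compact subset of $\Theta$. Here $\alpha,\Sigma$ are the mean and covariance of $F_\lambda$, and $\varphi_\Sigma$ is the centred normal density. In particular, $\pi_n\le Cn^{-d/2}$.

Now let $x=t\alpha$ and $\lambda=\lambda(x)$. Apply the last bound at the parameter $\lambda+\theta\alpha$, with $\theta=c(t-n)/(t+n)$ and $c$ small. Since $\ln\psi(\lambda+\theta\alpha)\le\theta|\alpha|^2+C\theta^2$, we obtain
$$\pi_n(\lambda,x)\le Cn^{-d/2}\exp\{-c(t-n)^2/(t+n)\}.\tag{13}$$
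Use (12) for $|n-t|\le u\sqrt t$ and (13) elsewhere, and then let $u\to\infty$. This gives
$$\sum_n\pi_n(\lambda,x)\sim t^{-(d-1)/2}\int_{\mathbb R}\varphi_\Sigma(w\alpha)\,dw=h(x).$$
Let $\mathbb P_\lambda$ be the law under which the jumps have distribution $F_\lambda$. On $\{S_n=x+y\}$, the likelihood ratio $d\mathbb P/d\mathbb P_\lambda$ of the first $n$ jumps equals $e^{-D(x)-\langle\lambda,y\rangle}$. The claims about $\mathcal U$ follow. Under [C₃] one first subdivides $Q$ into small cubes and uses $g(x+y)\sim g(x)e^{-\langle\lambda,y\rangle}$.

In $\mathcal R$, the terms with $n\le t/2$ contribute $O(e^{-D(x)-ct})$ by (13). For the others, choose a small $\theta>0$ and then a large $K$ so that
$$\mathbb E_\lambda\exp\big(\theta|\xi|\mathbf 1\{|\xi|>K\}\big)\le e^{\theta\delta/8}$$
for all the $\lambda$ in question. If $Y_n\ge\delta n/2$, then one of the two halves of the sample contributes at least $\delta n/4$ to $Y_n$. By Chebyshev's inequality, this has $\mathbb P_\lambda$-probability at most $e^{-\theta\delta n/8}$ for each half. Under [C₂], the sum of the other half is independent and has a bounded density. So, under either condition, the terms with $n>t/2$ also contribute $O(e^{-D(x)-ct})$. ∎

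*Proof of Theorem 2.* Put $I_m:=\int_Bg\,e_m\,dx$. We claim that, for fixed $m\ge0$,
$$\Psi_m=I_m+o(I_0),\qquad R=o(I_0).\tag{14}$$
Under [C₂] this is immediate from Lemma 5.

Under [C₃], tile the space with cubes of diameter $\Delta$, and apply Lemma 5 in a slightly larger cone. The cubes meeting $B$ lie in $B\cup\partial_\Delta B$. Hence (3) gives $R=o(I_0)$ and $U=O(I_0)$. For fixed $z=(z_1,\dots,z_m)$, let
$$B^z:=\{x\in B:x+z_j\notin B,\ j\le m\}.$$
A cube meeting both $B^z$ and its complement lies in $\partial_\Delta B$ or in one of the sets $\partial_\Delta B-z_j$. Since $g(x-z_j)/g(x)$ is bounded, Lemma 5 and (3) show that $\mathcal U(B^z)=\int_{B^z}g\,dx+o(I_0)$. Averaging over the law of $(S_1,\dots,S_m)$ proves (14), by bounded convergence.

As $\Psi_0=U$, Lemma 4 and (14) give $T_m\le(Ce^{-cm}+o(1))U$. Then (7) yields $I_0\sim U\le C\Psi$, and next (4). ∎

For Theorem 3 we need a result of Comte, Lion and Rolin [14] (see also [12, Section 1.1]). *If a globally subanalytic function of $(s,x)$ is integrable in $x$ for each $s$, then its integral is a finite sum of products of globally subanalytic functions of $s$ and logarithms of such functions.* Globally subanalytic functions of one variable have Puiseux expansions at infinity. Such an integral therefore either vanishes for large $s$ or is asymptotic to $as^\gamma(\ln s)^q$, with $a\ne0$, $\gamma$ rational and $q\ge0$ an integer.

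**Lemma 6.** *Let $G_0$ be a compact subanalytic set. Let $D$ be analytic near $G_0$, with minimum $D_0$ on $G_0$, and let $h>0$ be continuous on $G_0$. Suppose that*
$$v(\epsilon):=\operatorname{vol}\{x\in G_0:D(x)\le D_0+\epsilon\}>0\quad\text{for all }\epsilon>0.$$
*Then $v(\epsilon)\sim v_0\epsilon^\kappa|\ln\epsilon|^q$ as $\epsilon\downarrow0$, with $\kappa\ge0$ rational and $q\ge0$ an integer. For every $m\ge0$, the limit*
$$A_m:=\lim_{s\to\infty}\frac1{v(1/s)}\int_{G_0}h(x)e^{-s(D(x)-D_0)}\,\mathbb P(x+S_j/s\notin G_0,\ 1\le j\le m)\,dx$$
*exists and is finite, and $A_0>0$.*

*Proof.* The first claim follows from the result just quoted. It implies that $v(u/s)\le C(1+u)^\kappa v(1/s)$ for all $u>0$ and large $s$. Consequently,
$$\int_{G_0}e^{-s(D-D_0)}dx=\int_0^\infty e^{-u}v(u/s)\,du$$
lies between $e^{-1}v(1/s)$ and $Cv(1/s)$.

By uniform approximation and bounded convergence, it suffices to prove that the limit exists when $h$ is a polynomial and $S_1,\dots,S_m$ are replaced by fixed vectors $z_1,\dots,z_m$. The integral then equals $\int_0^\infty e^{-u}w(s,u)\,du$, where $w(s,u)$ is the integral of $h$ over
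$$\{x\in G_0:\ D(x)\le D_0+u/s,\ \ x+z_j/s\notin G_0\text{ for }j\le m\}.$$
For fixed $u$, these sets form a globally subanalytic family in $s$. So $w(s,u)$ is eventually zero or is asymptotic to a power of $s$ times a power of $\ln s$. The ratio $w(s,u)/v(1/s)$ is bounded by $C(1+u)^\kappa$, and therefore converges. Dominated convergence completes the proof. ∎

*Proof of Theorem 3.* By [C₄] and compactness of the unit sphere, there are finitely many $\lambda_i$ with $\psi(\lambda_i)\le1$ and $\max_i\langle\lambda_i,x\rangle\ge c|x|$ on $G$. Since $D$ is lower semicontinuous, $G^*$ is non-empty and compact.

Let $\mathcal N$ be a finite union of small closed balls that consists of regular points and contains $G^*$ in its interior. Put $G_0:=G\cap\mathcal N$. For each $x\in G\setminus\operatorname{int}\mathcal N$ there is a $\lambda$ with $\psi(\lambda)\le1$ and $\langle\lambda,x\rangle>D(G)$. Use compactness for bounded $x$, and the $\lambda_i$ for large $x$. It follows that $G\setminus\operatorname{int}\mathcal N$ is covered by finitely many half-spaces $\{\langle\lambda,x\rangle\ge D(G)+c\}$ with $\psi(\lambda)\le1$. The maximal inequality for the supermartingales $e^{\langle\lambda,S_n\rangle}$ gives
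$$0\le\Psi(sG)-\Psi(sG_0)\le Ce^{-s(D(G)+c)}.$$

For small $\epsilon$, the volume in (5) equals $v(\epsilon)$. It is positive because $G$ is the closure of its interior. It is $O(\epsilon)$ because $D$ is homogeneous. Lemma 6 thus gives (5) with $\kappa\ge1$. Since $h$ is homogeneous of degree $-(d-1)/2$, it also gives
$$\int_{sG_0}g\,e_m\,dx=(A_m+o(1))\,s^{(d+1)/2}v(1/s)\,e^{-sD(G)}.$$

Under [C₃] we must check (3) for $B=sG_0$. Near $s(G\cap\partial\mathcal N)$ one has $D\ge s(D(G)+c)$, so that part of the boundary is negligible. Consider a unit cube meeting $s(\partial G\cap\mathcal N)$. By the Lipschitz property, the $\Delta$-neighbourhood of $\partial(sG)$ has volume at most $C\Delta$ in this cube. The concentric cube of edge $3$ contains a volume at least $c$ of $sG$. On the larger cube, $g$ varies by a bounded factor. Summing over the cubes bounds the ratio in (3) by $C\Delta+o(1)$.

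Theorem 2 now applies. It shows that the non-increasing sequence $A_m$ is bounded below by $cA_0>0$. Letting $s\to\infty$ and then $m\to\infty$ in (4), we obtain (6) with
$$A=v_0\lim_{m\to\infty}A_m.\tag{15}$$
∎

## 4 Examples

**Example 1 (bounded jumps).** If $|\xi-\mu|\le1$ a.s., then, in every dimension and for every $\delta$-remote target,
$$\frac{\delta^2}{16}\,U(B)\le\Psi(B)\le U(B).$$
As $\delta$ is arbitrary, this also covers moderate deviations.

To prove it, assume that $\mu=0$ and $\delta\le1$. Pinelis's inequality [19] states that $\mathbb P(|S_j|\ge ju)\le2e^{-ju^2/2}$. In particular, $U<\infty$. By exchangeability,
$$\delta U\le\sum_n\mathbb E\big(|S_n|/n;\,S_n\in B_n\big)=\sum_n\mathbb E\big(\langle S_n/|S_n|,\xi_n\rangle;\,S_n\in B_n\big).$$
The events $\{\eta=n\}$ contribute at most $\Psi$. On $\{\eta=n-j\}$ with $j\ge1$, we may replace $\xi_n$ by the average of the last $j$ jumps. Hence
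$$\delta U\le\Psi+\frac\delta2U+\Psi\sum_{j\ge1}\mathbb E\Big(\frac{|S_j|}j-\frac\delta2\Big)^+.$$
The last sum is at most $\int_{\delta/2}^14u^{-2}\,du=8/\delta-4$, and the claim follows.

**Example 2 (corners).** In Theorem 3, let $G^*=\{b\}$ and $\lambda=\lambda(b)$. Suppose that $G$ coincides near $b$ with $b+\mathcal T$, where $\mathcal T$ is a closed cone, convex or not, on which $\langle\lambda,y\rangle\ge c|y|$. Substitute $x=sb+y$ in (4). Since $D(sb+y)\ge sD(b)+\langle\lambda,y\rangle$, dominated convergence gives
$$\Psi(sG)\sim s^{-(d-1)/2}e^{-sD(b)}\,h(b)\int_{\mathcal T}e^{-\langle\lambda,y\rangle}\,\mathbb P(y+S_j\notin\mathcal T\text{ for all }j\ge1)\,dy.$$
For the orthant this is Theorem 1 of [18], with another expression for the constant.

**Example 3 (the possible exponents).** Let $d\ge2$, and let [C₂] hold with a Lebesgue density. Near a regular point with $D=1$, use the analytic coordinates $w=D(x)-1$ and $y\in\mathbb R^{d-1}$, where $y$ describes the direction of $x$. Let $w_0,y_0>0$ be small.

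- For rational $\beta>0$, the set $G=\{|y|^\beta\le w\le w_0\}$ has $\kappa=1+(d-1)/\beta$. Thus $\Psi(sG)\sim As^{(d-1)(1/2-1/\beta)}e^{-s}$.
- The set $\{0\le w\le w_0,\ |y|\le y_0\}$ has $\kappa=1$. It gives the largest possible factor, $s^{(d-1)/2}$.
- For $d=3$, the set $\{y_1^2y_2^2\le w\le w_0,\ |y|\le y_0\}$ has $\kappa=3/2$ and $q=1$. Thus $\Psi(sG)\sim As^{1/2}(\ln s)\,e^{-s}$.

**Example 4 (outside the Cramér range).** Let $F$ have the Lebesgue density $p(y)=e^{-|y|}\ell(y)$, where $\ell$ is bounded and $\ell(y)\sim\ell_0|y|^{-a}$ at infinity, with $\ell_0>0$ and $a>d$. Then $\psi$ is continuous on the closed unit ball and infinite outside it. For large $|y|$, one has $p\ge\frac12e^{r/2}p(y)$ on a ball of radius $r/4$ within distance $r$ of $y$. So Proposition 1(c) applies.

Call $x$ *saturated* if $\psi(u)<1$ for $u=x/|x|$. Such points exist, for instance, when $F$ is a mixture giving most of its weight to a compactly supported law with that property. A saturated point is not regular, and $D(x)=|x|$ there. A closed cone of saturated points is $\delta$-remote, since $\langle u,\mu\rangle\le\ln\psi(u)<0$.

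In such a cone the renewal measure is governed by a single long jump, as in the saturation regime studied in [2]. Put $\omega(y):=e^{\langle u,y\rangle}p(y)\le\ell(y)$. Singling out the longest jump $y_n:=x-\sum_{i<n}y_i$, we get
$$\frac{p_n(x)}{p(x)}=n\int\frac{\omega(y_n)}{\ell(x)}\,\mathbf 1\Big\{|y_n|\ge\max_{i<n}|y_i|\Big\}\prod_{i<n}\omega(y_i)\,dy_i.$$
The longest jump has length at least $|x|/n$. So the fraction times the indicator is at most $Cn^a$, and it tends to one as $|x|\to\infty$ for fixed $y_1,\dots,y_{n-1}$. Hence $p_n(x)/p(x)$ is bounded by $Cn^{a+1}\psi(u)^{n-1}$ and equals $n\psi(u)^{n-1}+o(1)$. Uniformly in the cone,
$$\sum_{n\ge1}p_n(x)\sim\tilde g(x):=\frac{\ell_0\,|x|^{-a}e^{-|x|}}{(1-\psi(x/|x|))^2}.$$

By Theorem 1, relation (4) holds with $\tilde g$ in place of $g$ for arbitrary Borel subsets of the cone that have positive measure and recede to infinity. If "regular" is replaced by "saturated" in [C₄], the proof of Theorem 3 then gives
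$$\Psi(sG)\sim A\,s^{d-a-\kappa}(\ln s)^qe^{-sD(G)}.$$
In particular, if $b$ is saturated and has positive components, the probability of simultaneous ruin with initial reserves $sb$ is asymptotic to $As^{-a}e^{-s|b|}$.
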